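\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Quantum vertex algebras of framed surfaces]
{$h$-adic quantum vertex algebras of framed surfaces and their $\phi$-coordinated modules}
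\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate an $h$-adic quantum vertex algebra with every simple Lie algebra and every framed surface with boundary. It quantizes the arc space of the representation variety of the surface. The annulus gives the Etingof--Kazhdan construction, with the level determined by the winding number. We prove that a mapping class lifts to a gauge equivariant automorphism if and only if it preserves the framing, and that the gauge invariants form an ordinary vertex algebra containing the Wilson loops of simple curves of winding number zero. Finally, we show that the Zhu algebra is the Alekseev--Grosse--Schomerus moduli algebra, and that every topologically free module for the latter extends to a $\phi$-coordinated module.
\end{abstract}

\maketitle

\section{Introduction}

Two large families of algebras are built from solutions of the Yang--Baxter equation. Constant $R$-matrices produce the moduli algebras of Alekseev, Grosse and Schomerus \cite{AGS} and Buffenoir and Roche \cite{BR}. There is one for every surface with boundary. They quantize the varieties of local systems, carry actions of mapping class groups, and underlie skein theory; see \cite{BBJ,BFK}. The simplest of them, attached to the annulus, is the reflection equation form of the quantum group. On the other hand, $R$-matrices with a spectral parameter produce the quantum vertex algebras of Etingof and Kazhdan \cite{EK}, which respond to the call of Frenkel and Jing \cite{FJ} for a vertex algebra theory of quantum affine algebras.

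The construction of \cite{EK} was carried out in type $A$. It was extended to types $B$, $C$, $D$ by Butorac, Jing and Ko\v{z}i\'{c} \cite{BJK} in the rational case and by Ko\v{z}i\'{c} \cite{K2} in the trigonometric case. The resulting algebras are related to quantum affine algebras through Li's $\phi$-coordinated modules \cite{Li2}; see \cite{K1,K2}, and \cite{Kong} for an approach through Drinfeld currents. All these $R$-matrix constructions use one quantum current \cite{RS}, which satisfies a reflection equation. In this sense they are the counterparts of the annulus only.

There are good reasons to look for the other surfaces. Costello \cite{Co1,Co2} derived the Yangian from a four-dimensional gauge theory which is topological along a framed surface and holomorphic along a curve, and he obtained a vertex algebra-like structure by compactifying it, in perturbation theory, on a torus. Also, vertex algebras which quantize arc spaces of Poisson varieties are being actively studied, e.g., for Slodowy varieties \cite{AKM}, quiver varieties \cite{CSYZ} and affine symplectic varieties \cite{BN}; see \cite{BBF} for a related construction for cluster seeds.

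In this paper, we construct a quantum vertex algebra $\V_w(\Sigma)$ for every simply connected simple group $G$, every surface $\Sigma$ with a marked boundary interval, and every complex-valued winding number function $w$ on $\Sigma$, which we call a framing. Our results are as follows.
\begin{enumerate}
\item The algebra $\V_w(\Sigma)$ is a flat deformation of the ring of functions on the arc space of $\Hom(\pi_1(\Sigma),G)$, and it is functorial under embeddings of framed surfaces (Theorem \ref{thmV}). For the annulus, its vertex operators are given by the formula of \cite{EK,K2} at the level $c=\kappa(w-1)$, where $\kappa$ is the dual Coxeter number and $w$ is the winding number of the core. Thus the critical level is the winding number zero.
\item A mapping class lifts to a gauge equivariant automorphism of $\V_w(\Sigma)$ if and only if it preserves $w$. The lifts give an action of the framed mapping class group (Theorem \ref{thmW}).
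\item The gauge invariants form an ordinary $h$-adic vertex algebra. It contains the Wilson loops of all simple closed curves of winding number zero, and their operator products quantize the Goldman bracket. For homologically nontrivial curves the condition on the winding number is also necessary (Theorem \ref{thmW}).
\item For every $w$, the Zhu algebra of $\V_w(\Sigma)$ is the moduli algebra of $\Sigma$, and every topologically free module for the moduli algebra is the top component of a $\phi$-coordinated $\V_w(\Sigma)$-module (Theorem \ref{thmZ}).
\end{enumerate}
As an application, we realize the Kauffman bracket skein algebra of the one-holed torus as the Zhu algebra of a freely generated vertex algebra with an action of the braid group on three strands (Corollary \ref{kortorus}).

The difficulty is that the modules for a quantum loop algebra do not form a ribbon category. The $R$-matrix has a pole at coinciding spectral parameters, and the double dual shifts the spectral parameter. We therefore allow two arcs to cross only if they carry independent spectral parameters, and we let the parameter drift as an arc turns. This drift is the framing anomaly found by Costello, Witten and Yamazaki \cite{CWY}. Our state sum combines Baxter's $Z$-invariance \cite{Bax} with Kuperberg's rule \cite{Ku}, which records half-turns by powers of the antipode. Related linear actions of mapping class groups, without spectral parameters, appear in \cite{MV,HSS}; for framed mapping class groups see \cite{CS}.

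We work over $\CC[[h]]$ throughout and do not treat closed surfaces. We determine the whole algebra of invariants only in the setting of Corollary \ref{kortorus}, and we do not classify all $\phi$-coordinated modules.

\section{Trigonometric $R$-matrix}\label{sec2}

In this section, we establish the additive form of the trigonometric $R$-matrix for an arbitrary simple Lie algebra. For the vector representations in types $B$, $C$, $D$ this was done in \cite[Sect.~2]{K2} by an explicit calculation.

Let $\g$ be the Lie algebra of $G$, with the invariant form for which long roots have square length $2$. Denote by $\Omega\in\g\ot\g$ the Casimir tensor, by $\rho$ the Weyl vector and by $\kappa$ the dual Coxeter number. Tensor products over $\CC[[h]]$ are $h$-adically completed. We write $\Delta a=a_{(1)}\ot a_{(2)}$, the sum being finite modulo any $h^N$.

Let $U$ be the quantum loop algebra of $\g$ over $\CC[[h]]$, with $q=e^{h/2}$ and $\Delta e_i=e_i\ot K_i+1\ot e_i$. We use the following standard facts \cite{Dr,FR,CP}. The Hopf algebra $U$ is topologically free and $U/hU=U(\g[t^{\pm1}])$. It is graded by $\deg e_0=1=-\deg f_0$. If $d$ is the degree derivation, then
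$$S^2=\exp h(\operatorname{ad}\rho+\kappa d).$$
The elements of $U_h(\g)$ and $e_0$ generate a graded Hopf subalgebra $P$ with components $P_n$, $n\geqslant0$, where $P_0=U_h(\g)$. The universal $R$-matrix is a series $R(x)=\sum_{n\geqslant0}R_nx^n$, where $R_n\in P_n\ot U_{-n}$ has weight zero and $R_0\equiv1\bmod h$ is the $R$-matrix of $U_h(\g)$. It satisfies the Yang--Baxter equation, $(S\ot1)R=R^{-1}$, and
\begin{gather}
(\Delta\ot1)R=R_{13}R_{23},\qquad (1\ot\Delta)R=R_{13}R_{12},\label{R1}\\
R(x)\cdot(x^d\ot1)\Delta(y)=(x^d\ot1)\Delta^{\rm op}(y)\cdot R(x)\quad\text{for }y\in U,\label{R2}\\
R(x)\equiv R_0+h\sum_{n\geqslant1}x^n\,\Omega\,(t^n\ot t^{-n})\mod h^2.\label{R3}
\end{gather}

Let $JG=G(\CC[[u]])$ be the arc group. The substitution $t=e^u$ embeds $\Oc(JG)$ in the dual of $U(\g[t^{\pm1}])$. We regard $\Oc(G)$ as a subring of $\Oc(JG)$ through $g(u)\mapsto g(0)$. Call a $U$-module $E$ {\em admissible} if it is free of finite rank over $\CC[[h]]$ and all composition factors of $E/hE$ are evaluation modules at $t=1$. This class is closed under direct sums, tensor products and duals. With $E$ it contains $E[u]/(u^n)$, on which $y$ acts as $e^{ud}y$. Hence the matrix coefficients of admissible modules form a Hopf algebra $H^\circ\subset\Hom(U,\CC[[h]])$ which is stable under the transpose $D$ of $d$. Let $H$ be the $h$-adic completion of $H^\circ$.

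\begin{lem}\label{lemH}
We have $H/hH=\Oc(JG)$, and $H/h^NH$ embeds in $\Hom(U,\CC[h]/(h^N))$. Every class function $\chi\in\Oc(G)^G$ is the reduction of a cocommutative element of $H$.
\end{lem}

\begin{proof}
By the Brauer--Nesbitt theorem, the composition factors of $E/hE$ depend only on $E[h^{-1}]$. So torsion-free subquotients of admissible modules are admissible. Suppose that $f$ is a functional with $hf\in H^\circ$. The module $Uf\cong U(hf)$ of its translates is such a subquotient, and $f$ is a matrix coefficient of it. Thus $f\in H^\circ$, which proves the embedding statement.

If $E$ is admissible, then $(t-1)\g[t^{\pm1}]$ acts nilpotently on $E/hE$. As $\g=[\g,\g]$, some $(t-1)^n\g[t^{\pm1}]$ acts by zero, and $E/hE$ is an algebraic $JG$-module. Hence $H/hH\subseteq\Oc(JG)$. The fundamental modules with Drinfeld root $1$ have admissible integral forms $E_i$; see \cite{CP2}. The reduction of $E_i[u]/(u^n)$ has the subquotient $V(\omega_i)[u]/(u^n)$, and the matrix coefficients of these $JG$-modules generate $\Oc(JG)$. This gives equality. Finally, the trace of $E_i$ is cocommutative, and it reduces to the character of $V(\omega_i)$ plus characters with lower highest weights. These functions generate $\Oc(G)^G$.
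\end{proof}

For $a,b\in H$ set $\varrho(a,b)=\langle a\ot b,R(x)\rangle\in\CC[[x,h]]$.

\begin{pro}\label{prorat}
We have $\varrho(a,b)\in\CC[(1-x)^{-1}][[h]]$ and $\varrho(a,b)(x)=\varrho(Sb,a)(x^{-1})$.
\end{pro}

\begin{proof}
Let $K=\CC[x^{\pm1},(1-x)^{-1}]$ and let $Q$ be a $K$-module. A bilinear map $\Oc(JG)\times\Oc(JG)\to Q$ which is a derivation at the identity in each argument is the same as an element $\beta\in(\g\ot\g\ot Q)[[u,v]]$. Suppose that
\begin{equation}\label{inv}
[\beta,\;x^me^{mu}\,\xi\ot1+e^{mv}\,1\ot\xi]=0\quad\text{for }\xi\in\g,\ m=0,1.
\end{equation}
Then $(xe^u-e^v)[\beta,\xi\ot1]=0$. As $xe^u-e^v$ is a unit of $K[[u,v]]$, we get $\beta=0$.

We show by induction on $n$ that the coefficient of $h^n$ in every $\varrho(a,b)$ lies in $K$. For $n=0$ this follows from \eqref{R3}. For $n>0$ let $\beta(a,b)$ be the class of this coefficient in $Q=\CC((x))/K$. By induction, $\beta(a,b)$ depends only on $a,b$ modulo $h$. Take the coefficients of $h^n$ in \eqref{R1} and \eqref{R2} modulo $K$. The first shows that $\beta$ is a derivation in each argument. The second, for a homogeneous lift $y$ of $\xi t^m$, gives \eqref{inv}. Hence $\beta=0$.

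Now $\varrho'(a,b)=\varrho(Sb,a)(x^{-1})$ is a well-defined element of $K[[h]]$. It is the pairing with $R_{21}(x^{-1})^{-1}$. By flipping and inverting \eqref{R1} and \eqref{R2} we see that $\varrho'$ obeys the same identities as $\varrho$, and they agree modulo $h$. The first nonzero coefficient of $\varrho-\varrho'$ would be a solution of \eqref{inv} with $Q=K$. So $\varrho=\varrho'$. Since $\varrho$ is regular at $x=0$, it is then regular at $x=\infty$ as well.
\end{proof}

For $s\in\CC$ let $\sigma^s$ be the transpose of $\exp sh(\operatorname{ad}\rho+\kappa d)$. These are Hopf automorphisms of $H$ which commute with $D$, are trivial modulo $h$, and satisfy $\sigma^1=S^2$. Write
$$a(z)=e^{zD}a\qquad\text{and}\qquad r_z(a,b)=\varrho(a,b)\big|_{x=e^z}\in\CC((z))[[h]].$$
By Lemma \ref{lemH} and Proposition \ref{prorat}, the substitution $x=e^z$ may be applied to the properties of $R(x)$. This gives the following.

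\begin{kor}\label{korr}
The form $r_z$ satisfies $r^{12}_{z_1-z_2}r^{13}_{z_1-z_3}r^{23}_{z_2-z_3}=r^{23}_{z_2-z_3}r^{13}_{z_1-z_3}r^{12}_{z_1-z_2}$ under convolution. Its convolution inverse is $r_z(S\,\cdot\,,\cdot)$, and
\begin{gather}
r_z(ab,c)=r_z(a,c_{(1)})\,r_z(b,c_{(2)}),\qquad r_z(1,c)=\varepsilon(c),\label{r1}\\
r_z(Sa,b)=r_{-z}(b,a),\quad r_z(\sigma^sa,\sigma^sb)=r_z(a,b),\quad r_z(Da,b)=\partial_zr_z(a,b),\label{r2}\\
r_{z-z'}(a_{(1)},b_{(1)})\,a_{(2)}(z)\,b_{(2)}(z')=b_{(1)}(z')\,a_{(1)}(z)\,r_{z-z'}(a_{(2)},b_{(2)}).\label{r3}
\end{gather}
\end{kor}

\section{State sums on framed surfaces}\label{sec3}

In this section, we attach a state sum to a system of arcs on a surface and prove its topological invariance.

Let $\Sigma$ be a compact connected oriented surface with a marked closed interval $I\subset\partial\Sigma$. The group $\pi=\pi_1(\Sigma,I)$ is free; let $\ell$ be its rank. We always picture $I$ as horizontal, with $\Sigma$ below it. Let $T^1\Sigma$ be the circle bundle of tangent directions.

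\begin{defn}
A {\em framing} of $\Sigma$ is a homomorphism $w\colon H_1(T^1\Sigma;\ZZ)\to\CC$ with the value $1$ on the counterclockwise fiber. The {\em winding number} $w(\alpha)$ of an oriented smooth closed curve $\alpha$ is the value of $w$ on its tangent lift.
\end{defn}

Framings form an affine space over $H^1(\Sigma;\CC)$. The integer-valued ones come from nowhere vanishing vector fields. Fix a framing $w$.

The inward directions at the points of $I$ form a contractible set, which serves as the base point of $T^1\Sigma$. A {\em phase} of a direction $v$ is a class of pairs $(p,s)$, where $p$ is a path from the base point to $v$ and $s\in\CC$, under the relation $(p,s)\sim(p',s')$ if $s'-s=w(pp'^{-1})$. Two phases of $v$ differ by a complex number, and the inward directions along $I$ have a distinguished phase $0$. Phases can be transported along paths in $T^1\Sigma$, and transport around a loop adds the value of $w$ on that loop.

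A {\em graded arc} (cf. \cite{Se}) is an oriented embedded arc with a phase of its tangent direction, transported along the arc. Gradings are carried along by isotopies. Let graded arcs $\alpha,\beta$ cross transversally, with tangent directions $\alpha',\beta'$. The crossing of $\alpha$ with $\beta$ is {\em positive} if $(\alpha',\beta')$ is a positive basis, and {\em negative} otherwise. To find its {\em index} $i\in\CC$, transport the phase of $\alpha'$ to $\beta'$ through less than a half-turn and subtract the phase of $\beta'$. Exchanging $\alpha$ and $\beta$ reverses the sign and negates the index. For $a\in H$ set
\begin{equation}\label{dagger}
a^\dagger=\sigma^ia\ \text{ at a positive crossing},\qquad a^\dagger=S\sigma^ia\ \text{ at a negative crossing}.
\end{equation}

A {\em family} is a finite set of disjoint graded arcs. A {\em diagram} consists of families $A_1,\ldots,A_n$ with ends on $I$, whose arcs are labelled by elements of $H$, and an unlabelled family $\zeta=(\zeta_1,\ldots,\zeta_m)$ of {\em cuts} with ends on $\partial\Sigma\setminus I$. They are in general position, and $A_j$ carries a variable $z_j$. The state sum $Z_\zeta(A_1,z_1;\ldots;A_n,z_n)$ is defined as follows.
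\begin{itemize}
\item Apply the iterated coproduct to each label and distribute its components, in order, over the crossings on that arc. If there are no crossings, apply $\varepsilon$.
\item A crossing of an arc of $A_j$ with an arc of $A_k$, with the components $a$ and $b$, contributes the scalar $r_{z_j-z_k}(a^\dagger,b)$. By \eqref{r2}, this does not depend on which arc is named first.
\item A crossing of an arc of $A_j$ with a cut, with the component $a$, places $a^\dagger(z_j)$ on the cut. The {\em output} of a cut is the product of these elements, in order along the cut.
\end{itemize}
Then $Z_\zeta$ is the product of all the scalars and the tensor product of the outputs. Modulo $h^N$ it lies in $H^{\ot m}[[z_1,\ldots,z_n]][(z_j-z_k)^{-1}]$. For a single family with the variable $0$ we write $Z_\zeta(A)$. The rules also make sense for arcs which end in the interior of $\Sigma$, and we use such arcs in intermediate steps.

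\begin{lem}\label{lemloc}
The state sum has the following properties.
\begin{enumerate}
\item[(a)] An arc labelled $a$ may be broken into consecutive arcs labelled $a_{(1)},a_{(2)}$. The output of a cut is the product of the outputs of its consecutive pieces.
\item[(b)] Adding $s$ to the phase of an arc has the same effect as applying $\sigma^s$ to its label. For a cut, it applies $\sigma^{-s}$ to the output.
\item[(c)] Reverse an arc, transporting its phase by a counterclockwise half-turn. For a labelled arc, $Z_\zeta$ is unchanged if $S^{-1}$ is applied to the label. For a cut, $S^{-1}$ gets applied to the output.
\item[(d)] An arc labelled $ab$ may be replaced by two parallel copies, labelled $a$ on its right-hand side and $b$ on its left-hand side. Doubling a cut applies $\Delta$ to the output, the left-hand copy coming first. An arc labelled $1$ may be erased, and erasing a cut applies $\varepsilon$.
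\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are immediate. In (c), a positive crossing of index $i$ of the reversed arc with another arc becomes negative of index $i$, and a negative one becomes positive of index $i+1$. The claim for a labelled arc follows from
$$S\sigma^iS^{-1}=\sigma^i,\qquad \sigma^{i+1}S^{-1}=S\sigma^i$$
and the fact that $S^{-1}$ reverses the coproduct. If the cut is reversed, then $\sigma^ia$ turns into $S\sigma^{i-1}a$, and $S\sigma^ia$ turns into $\sigma^ia$. In both cases $S^{-1}$ is applied, and the order of the factors is reversed.

In (d), another arc meets the right-hand copy first at a positive crossing and the left-hand copy first at a negative one. So the first claim follows from \eqref{r1} and $S(ab)=S(b)S(a)$. Similarly, an arc meets the left-hand copy of a doubled cut first exactly at the positive crossings, and $\Delta Sa=Sa_{(2)}\ot Sa_{(1)}$. The last claim is clear.
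\end{proof}

We shall use the lemma in two ways. Suppose that several strands of one family run along a thin band with a graded core $\gamma$, and that all other arcs go straight across the band. If the strands are labelled, then by (a)--(d) they may be {\em merged} into the single strand $\gamma$. Its label does not depend on the rest of the diagram: it is the output which the strands, taken with the variable $0$, leave on a cut that $\gamma$ crosses positively with index $0$. If the strands are cuts, then their outputs are obtained from the output of $\gamma$ by a linear map, which again does not depend on the rest of the diagram.

\begin{pro}\label{proiso}
The state sum is unchanged when any one family, labelled or not, is moved by an isotopy in which its ends do not pass through other ends.
\end{pro}

\begin{proof}
The arcs of one family stay disjoint. Hence a generic isotopy changes the diagram only through tangencies between two different families and triple points of three different families. By Lemma \ref{lemloc}(a)--(c), we may assume that the strands involved point into a common open half-plane and that all their mutual indices vanish.

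A tangency then creates two consecutive crossings of opposite signs. They cancel by the antipode axiom if one strand is a cut, and by the formula for the inverse of $r_z$ otherwise.

At a triple point, number the strands counterclockwise by direction, so that the crossings $12$, $13$, $23$ are positive. The move reverses their order. If no strand is a cut, invariance is the Yang--Baxter equation. Otherwise, let $T^j$ be the map $a\mapsto a(z_j)$ on the label of the $j$th strand. Its convolution inverse is $a\mapsto(Sa)(z_j)$. According as the cut is the strand $3$, $2$ or $1$, we need
\begin{gather*}
r^{12}T^1T^2=T^2T^1r^{12},\qquad T^1r^{13}(T^3)^{-1}=(T^3)^{-1}r^{13}T^1,\\
(T^2)^{-1}(T^3)^{-1}r^{23}=r^{23}(T^3)^{-1}(T^2)^{-1}.
\end{gather*}
Each of these is equivalent to \eqref{r3}.
\end{proof}

A {\em cut system} is a family of cuts $\zeta=(\zeta_1,\ldots,\zeta_\ell)$ which cuts $\Sigma$ into a disk. Its {\em dual family} $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ has ends on $I$; the arc $\gamma_e$ crosses $\zeta_e$ once, positively and with index $0$, and misses the other cuts. If $\gamma_e$ is labelled by $a_e$, then
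\begin{equation}\label{basis}
Z_\zeta(\gamma)=a_1\ot\cdots\ot a_\ell.
\end{equation}
By linearity, we allow any element of $H^{\ot\ell}$ as the label of $\gamma$.

\begin{lem}\label{lemcut}
Let $\zeta$ be a cut system and $\zeta'$ any family of $m$ cuts. There is a unique $\CC[[h]]$-linear map $\Phi_{\zeta'\zeta}\colon H^{\ot\ell}\to H^{\ot m}$ such that $Z_{\zeta'}=\Phi_{\zeta'\zeta}\circ Z_\zeta$ for all labelled families $A_1,\ldots,A_n$.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{basis}. Let $\Nc$ be the union of a collar of $\partial\Sigma\setminus I$ and thin bands along the $\zeta_e$. Its complement is a disk adjacent to $I$. Pushing across this disk, we isotope $\zeta'$ into $\Nc$. Make $\zeta'$ transverse to a cross-section of each band, and stretch a neighborhood of that cross-section over the band. Now $\zeta'$ consists of strands parallel to the $\zeta_e$, joined by pieces in the collar.

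Given $A_1,\ldots,A_n$, we can make $\Nc$ so thin that they miss the collar and go straight across the bands. This does not alter the pattern or the phases of the strands. The outputs of the strands are then fixed linear functions of $Z_\zeta$, and the outputs of $\zeta'$ are fixed products of these.
\end{proof}

\begin{lem}\label{lemblock}
Let $\zeta$ be a cut system. Suppose that an interval $J\subseteq I$ contains all ends of $A_1,\ldots,A_k$ and no ends of the other families. Put $z_j=z+y_j$ for $j\leqslant k$, and expand the weights of the crossings with the other families in nonnegative powers of the $y_j$. Then $Z_\zeta$ is unchanged if $A_1,\ldots,A_k$ are replaced by the dual family $\gamma$, with ends in $J$, with the variable $z$ and with the label $Z_\zeta(A_1,y_1;\ldots;A_k,y_k)$.
\end{lem}

Here the label is inserted coefficientwise, after reducing modulo $h^N$ and clearing the denominators $y_i-y_j$.

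\begin{proof}
Let $\Nc$ be the union of a thin collar of $J$ and thin bands along the $\gamma_e$. The other families and the cuts miss the collar and go straight across the bands. As $J\cup\gamma$ is a spine of $\Sigma$, we can isotope $A_1,\ldots,A_k$ into $\Nc$. As in the previous proof, we arrange that they run parallel to the $\gamma_e$ in the bands and that all their mutual crossings lie in the collar.

By \eqref{r2}, a strand in a band with the label $a$ and the variable $z+y_j$ acts on the rest of the diagram as a strand with the label $a(y_j)$ and the variable $z$. So we can merge the strands in each band. The collar contributes only scalars, which depend on the $y_i-y_j$. This replaces $A_1,\ldots,A_k$ by $\gamma$ with a label that depends neither on $z$ nor on the other families. To find the label, omit the other families, put $z=0$ and use \eqref{basis}.
\end{proof}

\section{$h$-adic quantum vertex algebras of framed surfaces}\label{sec4}

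\subsection{Constructing $h$-adic quantum vertex algebras}
We now define the space of states, the braiding and the vertex operator map in terms of the state sum.

\subsubsection{Space of states}
By uniqueness in Lemma \ref{lemcut}, the maps $\Phi_{\zeta'\zeta}$ between cut systems form a transitive system of isomorphisms. We use them to identify the corresponding copies of $H^{\ot\ell}$ with one topologically free module $\V=\V_w(\Sigma)$. Every collection of labelled families now has a state sum $Z$ with coefficients in $\V$, which involves no choices. Let $\vac$ be the state sum of the empty family.

Given labelled families $A_1,\ldots,A_n$, slide their ends into disjoint subintervals of $I$, ordered from left to right, and set
$$X(v_1,z_1;\ldots;v_n,z_n)=Z(A_1,z_1;\ldots;A_n,z_n),\qquad\text{where }v_j=Z(A_j).$$
By Lemma \ref{lemblock} with $k=1$ and $y_1=0$, this is the state sum of $n$ copies of $\gamma$ labelled by $v_1,\ldots,v_n$. So $X$ is well defined and extends to a multilinear map on $\V$. An argument $\vac$ can be omitted. We have $X(v,z)=e^{zD}v$, where $D$ acts on $H^{\ot\ell}$ by the Leibniz rule. For consecutive arguments, Lemma \ref{lemblock} gives
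\begin{equation}\label{ope}
X(\ldots;a,z+y_1;b,z+y_2;\ldots)=X(\ldots;X(a,y_1;b,y_2),z;\ldots),
\end{equation}
with the expansion specified there. Finally, the diagram of three copies of $\gamma$ is fixed, and coproducts are finite modulo $h^N$. Hence, modulo $h^N$,
\begin{equation}\label{pole}
\text{the pole order of }X(a,z_1;b,z_2;c,z_3)\text{ at }z_1=z_2\text{ is bounded independently of }c.
\end{equation}

\subsubsection{Braiding}
Let $\zeta_0$ be a cut which runs from left to right just below $I$. Grade it so that a downward strand of phase $0$ crosses it with index $0$; this crossing is positive. Adjoining $\zeta_0$ to a cut system, we get from Lemma \ref{lemcut} a map
$$\delta\colon\V\to H\ot\V,\qquad \delta v=v_{(-1)}\ot v_{(0)}.$$
To compute $\delta Z(A)$, break the arcs of $A$ just below $\zeta_0$. The short end pieces merge into one downward strand of phase $0$ with the label $v_{(-1)}$, and the rest of $A$ has the state sum $v_{(0)}$. Thus $\delta$ does not depend on the cut system, and
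\begin{equation}\label{deltaX}
\delta X(a,z_1;b,z_2)=a_{(-1)}(z_1)\,b_{(-1)}(z_2)\ot X(a_{(0)},z_1;b_{(0)},z_2).
\end{equation}
Doubling and erasing $\zeta_0$ show that $\delta$ is a left coaction. We call it the {\em gauge coaction}. Define
$$\Sc(z)(a\ot b)=r_z(a_{(-1)},b_{(-1)})\,a_{(0)}\ot b_{(0)}.$$

\begin{lem}\label{lemS}
The map $\Sc(z)$ is the identity modulo $h$. It satisfies the Yang--Baxter equation, $\Sc_{12}(z)\Sc_{21}(-z)=1$ and $[D\ot1,\Sc(z)]=-\partial_z\Sc(z)$. Moreover,
\begin{equation}\label{swap}
r_{z_1-z_2}(a_{(-1)},b_{(-1)})\,X(a_{(0)},z_1;b_{(0)},z_2;c,z_3)=X(b,z_2;a,z_1;c,z_3).
\end{equation}
\end{lem}

\begin{proof}
The first statements follow from Corollary \ref{korr} and from $\delta D=(D\ot1+1\ot D)\delta$, which is a special case of \eqref{deltaX}. In the diagram of $X(a,z_1;b,z_2;c,z_3)$, let the end pieces of the first two families cross each other just below $I$, so that further down the second family is on the left. After merging the end pieces, we have one negative crossing of index $0$. Therefore
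$$X(a,z_1;b,z_2;c,z_3)=r_{z_1-z_2}(Sa_{(-1)},b_{(-1)})\,X(b_{(0)},z_2;a_{(0)},z_1;c,z_3),$$
which is equivalent to \eqref{swap}.
\end{proof}

\subsubsection{Vertex operator map}
Set $Y(a,z)b=X(a,z;b,0)$. We use the notion of $h$-adic quantum vertex algebra from \cite[Def.~2.20]{Li1}; see also \cite[Thm.~4.7]{K2}. By an {\em embedding} $(\Sigma,w)\to(\Sigma',w')$ we mean an orientation preserving embedding $\psi$ such that $\psi(I)\subseteq I'$ and $\psi^*w'=w$.

\begin{thm}\label{thmV}
The data $(\V_w(\Sigma),Y,\vac,\Sc)$ form an $h$-adic quantum vertex algebra. Its reduction modulo $h$ is the commutative vertex algebra $\Oc(\Hom(\pi,JG))$, and $\delta$ reduces to the action of $JG$ by conjugation. Every embedding $\psi$ induces a homomorphism of quantum vertex algebras and of $H$-comodules
$$\psi_*\colon\V_w(\Sigma)\to\V_{w'}(\Sigma'),\qquad\psi_*Z(A)=Z(\psi A).$$
It depends only on the isotopy class of $\psi$, and $(\psi'\psi)_*=\psi'_*\psi_*$.
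\end{thm}

\begin{proof}
We have $Y(\vac,z)=1$ and $Y(a,z)\vac=e^{zD}a$. Work modulo $h^N$. For some $p$ and some $F\in\V[[z_1,z_2]]$,
$$X(a,z_1;b,z_2;c,0)=\frac{F(z_1,z_2)}{z_1^p\,z_2^p\,(z_1-z_2)^p}.$$
By \eqref{ope}, its expansion in $\V((z_1))((z_2))$ is $Y(a,z_1)Y(b,z_2)c$. For $z_1=z_2+z_0$, its expansion in $\V((z_2))((z_0))$ is $Y(Y(a,z_0)b,z_2)c$. This gives the weak associativity
$$(z_0+z_2)^p\,Y(a,z_0+z_2)Y(b,z_2)c=(z_0+z_2)^p\,Y(Y(a,z_0)b,z_2)c.$$
The $\Sc$-locality follows from \eqref{swap} with $z_3=0$ upon multiplication by a power of $z_1-z_2$, which is independent of $c$ by \eqref{pole}. Next, \eqref{deltaX}, \eqref{r1} and \eqref{r2} give
$$\Sc(z_1)\big(Y(a,z_2)b\ot c\big)=r_{z_1+z_2}(a_{(-1)},c_{(-2)})\,r_{z_1}(b_{(-1)},c_{(-1)})\,Y(a_{(0)},z_2)b_{(0)}\ot c_{(0)}.$$
This is the hexagon identity $\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2)$. The remaining axioms are in Lemma \ref{lemS}.

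Modulo $h$ we have $r_z=\varepsilon\ot\varepsilon$ and $\sigma^s=1$. The crossings of an arc with a cut system spell its class in $\pi$ as a word in the $\gamma_e$. So a family of arcs $\alpha_j$ with labels $a_j$ gives the function $\mu\mapsto\prod_ja_j(\mu(\alpha_j))$ on $\Hom(\pi,JG)=(JG)^\ell$. With Lemma \ref{lemH}, this proves the claims on the reduction.

Let $\psi$ be an embedding. Shrinking its image, we may assume that it meets $\partial\Sigma'$ only in $\psi(I)$. A generic cut system of $\Sigma'$ meets $\psi(\Sigma)$ in a family of cuts of $\Sigma$. By Lemmas \ref{lemcut} and \ref{lemloc}(a), one linear map $\psi_*$ sends every $Z(A_1,z_1;\ldots;A_n,z_n)$ to $Z(\psi A_1,z_1;\ldots;\psi A_n,z_n)$. Hence it commutes with $X$, and with $\delta$ by the description through end pieces. The last statement follows from Proposition \ref{proiso} and \eqref{basis}.
\end{proof}

Call an arc $\alpha$ with ends on $I$ a {\em based loop} if it has phase $0$ at its initial point and this point lies to the left of the terminal point. We close it up by a counterclockwise half-turn near $I$, and denote the resulting simple closed curve by $\alpha$ as well. Up to orientation, every simple closed curve is isotopic to one of these. By the definition of $w(\alpha)$, the terminal phase of $\alpha$ becomes $w(\alpha)$ when it is turned counterclockwise to the downward direction. Hence
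\begin{equation}\label{endphase}
\text{it becomes }w(\alpha)-1\text{ when it is turned clockwise to the downward direction.}
\end{equation}

\begin{rem}\label{remann}
Let $\Sigma$ be an annulus and $\gamma$ a based loop along its core. Write $w=w(\gamma)$ and identify $\V$ with $H$ by \eqref{basis}. Take two nested copies of $\gamma$, the outer one with the label $a$ and the variable $z$, the inner one with $b$ and $0$. Their state sum is $a(z)b$. This diagram is obtained from that of $Y(a,z)b$ by letting the last piece of the first arc cross both ends of the second arc. By \eqref{endphase}, the first new crossing is negative of index $w-1$. The second is positive of index $0$. Thus
$$a(z)b=r_z(S\sigma^{w-1}a_{(2)},b_{(1)})\,r_z(a_{(3)},b_{(3)})\,Y(a_{(1)},z)b_{(2)}.$$
Let $T$ be the matrix of coefficients of an admissible module, let $\widehat R_{12}(z)=r_z(T_1,T_2)$, and put $L=Te^{(w-1)h\rho}$. Then this relation reads
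$$Y(L_1(u),z)\,\widehat R_{12}(z+u-v+hc)^{-1}L_2(v)\,\widehat R_{12}(z+u-v)=L_{12}(z+u,v),\qquad c=\kappa(w-1),$$
where $L_{12}(u,v)=T_1(u)T_2(v)e^{(w-1)h(\rho_1+\rho_2)}$ is the matrix $L$ of the tensor product. This is the relation which determines the vertex operators at the level $c$ in \cite{EK} and in \cite[Lemma~4.3, Thm.~4.7]{K2}, up to the normalization of the invariant form. Those papers take the entries of $(1-L)/h$ as generators. We take the entries of $L$, so that our classical limit is commutative.

By Theorem \ref{thmV}, every based loop $\alpha$ on any surface gives a homomorphism from this algebra, at the level $\kappa(w(\alpha)-1)$, to $\V_w(\Sigma)$. On a pair of pants, the winding numbers of the boundary curves are $w_1$, $w_2$ and $w_1+w_2-1$. Hence the outer curve gives a coproduct, under which the levels add.
\end{rem}

\subsection{Mapping classes and Wilson loops}
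Let $\W_w(\Sigma)=\{v\in\V_w(\Sigma):\delta v=1\ot v\}$. For a closed curve $\alpha$ and $\chi\in\Oc(G)^G$, let $\chi_\alpha\in\V/h\V$ be the classical Wilson loop $\mu\mapsto\chi(\mu(\alpha)|_{u=0})$. Recall that the Goldman bracket \cite{Go} is
\begin{equation}\label{gold}
\{\chi_\alpha,\chi'_\beta\}=\sum_{p\in\alpha\cap\beta}\operatorname{sgn}(p)\,\big(\nabla\chi(\mu(\alpha_p)),\nabla\chi'(\mu(\beta_p))\big),
\end{equation}
where $\alpha_p,\beta_p$ are the curves based at $p$ and $\nabla\chi\colon G\to\g$ is the gradient.

\begin{thm}\label{thmW}
\begin{enumerate}
\item[(a)] Let $\psi$ be an orientation preserving diffeomorphism of $\Sigma$ which fixes $I$. Its action on $\Oc(\Hom(\pi,JG))$ lifts to a map of $H$-comodules $\V_w(\Sigma)\to\V_{w'}(\Sigma)$ if and only if $\psi^*w'=w$. The stabilizer of $w$ in the mapping class group acts on $\V_w(\Sigma)$ and $\W_w(\Sigma)$ by automorphisms.
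\item[(b)] $\W_w(\Sigma)$ is an ordinary $h$-adic vertex algebra, i.e., its braiding is trivial.
\item[(c)] Let $\alpha$ be a simple closed curve. If $w(\alpha)=0$, then every $\chi_\alpha$ lifts to $\W_w(\Sigma)$. If $w(\alpha)\neq0$ and $\alpha$ is nonzero in $H_1(\Sigma)$, then $\chi_\alpha$ does not lift for any nonconstant $\chi$.
\item[(d)] If $F,F'$ are lifts of $\chi_\alpha,\chi'_\beta$ for simple closed curves $\alpha,\beta$, then the polar part of $Y(F,z)F'$ equals $-hz^{-1}\{\chi_\alpha,\chi'_\beta\}$ modulo $h^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $\W_w(\Sigma)$ is the kernel of a map of topologically free modules. So it is topologically free and its reduction embeds in $\V/h\V$. It is closed under $Y$ by \eqref{deltaX}, and $\Sc(z)$ is trivial on it by \eqref{r1}. This proves (b).

In (c) we may assume that $\alpha$ is a based loop, since reversing $\alpha$ only replaces $\chi(g)$ by $\chi(g^{-1})$. Let $a$ be a cocommutative lift of $\chi$, and let $F=Z(\alpha;a)$ be the state sum of $\alpha$ labelled by $a$. By \eqref{endphase}, the last piece of $\alpha$ crosses $\zeta_0$ negatively with index $w(\alpha)-1$. Therefore
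\begin{equation}\label{dF}
\delta F=a_{(1)}\,S^{-1}\big(\sigma^{w(\alpha)}a_{(3)}\big)\ot Z(\alpha;a_{(2)}).
\end{equation}
The tensor $a_{(1)}\ot a_{(2)}\ot a_{(3)}$ is cyclically symmetric, so
\begin{equation}\label{cyc}
a_{(1)}S^{-1}(a_{(3)})\ot a_{(2)}=a_{(2)}S^{-1}(a_{(1)})\ot a_{(3)}=1\ot a.
\end{equation}
Hence $F$ is invariant if $w(\alpha)=0$.

For any lift $F$ of $\chi_\alpha$, let $\omega$ be the reduction of $h^{-1}(\delta F-1\ot F)$. It is a function on $JG\times\Hom(\pi,JG)$. Replacing $F$ by $F+hF_1$ adds $F_1(g\mu g^{-1})-F_1(\mu)$ to $\omega(g,\mu)$. So $\omega(g,\mu)$ is independent of the lift whenever $g$ centralizes $\mu$. Take $\mu$ constant in $u$ with values in the maximal torus, and $g(u)=e^{u\xi}$ with $\xi$ in the Cartan subalgebra. Modulo $h^2$ we have $\sigma^s=1+sh\eta$, where $\eta$ is the derivation along the flow $g(u)\mapsto e^{\tau\rho}g(u+\kappa\tau)e^{-\tau\rho}$. Thus \eqref{dF} and \eqref{cyc} give
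\begin{equation}\label{anom}
\omega(g,\mu)=-\kappa\,w(\alpha)\,\frac{d}{d\tau}\Big|_{\tau=0}\chi\big(\mu(\alpha)e^{\tau\xi}\big).
\end{equation}
If $\alpha$ is nonzero in homology, then $\mu(\alpha)$ can be any point of the torus. For nonconstant $\chi$ the derivative is then not identically zero. An invariant lift has $\omega=0$, so (c) follows.

In (a), sufficiency and the group action come from Theorem \ref{thmV}. For necessity, compose the given lift with the inverse of $\psi_*\colon\V_{\psi^*w'}(\Sigma)\to\V_{w'}(\Sigma)$. We get a comodule map $\V_w(\Sigma)\to\V_{\psi^*w'}(\Sigma)$ which is the identity modulo $h$. It preserves $\omega$. By \eqref{anom}, the framings $w$ and $\psi^*w'$ agree on all homologically nontrivial simple closed curves. These span $H_1(\Sigma)$, so $w=\psi^*w'$.

For (d), the polar part of $Y$ is divisible by $h$. Modulo $h^2$ it is therefore independent of the lifts, and we use those constructed above. By \eqref{R3}, for $a,b$ with reductions in $\Oc(G)$, the polar part of $r_z(a,b)$ is $-hz^{-1}\langle a\ot b,\Omega\rangle$ modulo $h^2$. That of $r_z(Sa,b)$ is its negative. Summing over the crossings of $\alpha$ and $\beta$ gives \eqref{gold}.
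\end{proof}

\begin{rem}
For the annulus, the Wilson loops in (c) are the traces of quantum currents at the critical level, which go back to \cite{RS}. In positive genus, two curves of winding number zero may intersect, and (d) shows that the invariants need not commute. In genus at least two, no framing is preserved by all mapping classes. Indeed, the winding numbers of three nonseparating curves bounding a pair of pants add up to $\pm1$, and the Dehn twist along a nonseparating curve with $w\neq0$ changes $w$.
\end{rem}

\subsection{$\phi$-coordinated modules}
It remains to relate $\V_w(\Sigma)$ to the moduli algebra of $\Sigma$.

\subsubsection{Zhu algebra and the main theorem on modules}
Let $\Oc_h(G)$ be the completed algebra of matrix coefficients of $U_h(\g)$. Fix a cut system. Restriction of functionals to $U_h(\g)$ gives a map
$$o\colon\V=H^{\ot\ell}\to\Lc(\Sigma):=\Oc_h(G)^{\ot\ell}.$$
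Modulo $h$ it is the restriction to constant arcs, so it is surjective.

Draw the two copies of $\gamma$ in the diagram of $X(a,z_1;b,z_2)$ parallel to each other outside a collar of $I$. Evaluate this diagram with labels in $\Oc_h(G)$, with $D=0$, and with $\langle b\ot a,R_0\rangle$ in place of $r_{z_2-z_1}(b,a)$. This defines a product on $\Lc(\Sigma)$. It can be described as follows. If $\gamma_e$ is labelled by a matrix coefficient of $E$, then its two ends carry $E$ and a dual of $E$, twisted by powers of $\sigma$. On $U_h(\g)$, the automorphism $\sigma^s$ is the conjugation by the grouplike element $e^{sh\rho}$, so these twists are removed by the rescaling used in Remark \ref{remann}. The product then shuffles the $2\ell$ ends of one copy with those of the other by the braiding, and multiplies the labels along each $\gamma_e$. Up to the usual left--right conventions, this is the definition of the {\em moduli algebra} of \cite{AGS,BR}, in the form given in \cite{BBJ}. We mean here the algebra before gauge invariants are taken.

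Following Huang \cite{Hu} and Li \cite{Li3}, for $a,b\in\V$ set
$$a*b=\Res_z\frac{e^z}{e^z-1}Y(a,z)b,\qquad a\circ b=\Res_z\frac{e^z}{(e^z-1)^2}Y(a,z)b.$$
The {\em Zhu algebra} of $\V$ is its quotient by the closed span $O(\V)$ of all $a\circ b$, with the product $*$. That this product is well defined in our setting is part of the next theorem.

We use the associate $\phi(x,z)=xe^z$. A {\em $\phi$-coordinated $\V$-module} \cite{Li2,K2} is a topologically free module $M$ with a linear map $Y_M$ such that $Y_M(\vac,x)=1$ and the following holds modulo every $h^N$. Each $Y_M(a,x)$ maps $M$ to $M((x))$. For $a,b\in\V$ there is $p$ such that $(x_1-x_2)^pY_M(a,x_1)Y_M(b,x_2)$ maps $M$ to $M((x_1,x_2))$ and
\begin{equation}\label{phi}
\big((x_1-x_2)^pY_M(a,x_1)Y_M(b,x_2)\big)\big|_{x_1=x_2e^z}=x_2^p(e^z-1)^p\,Y_M(Y(a,z)b,x_2).
\end{equation}
It is {\em graded} if it is a completed direct sum of components $M_n$, $n\geqslant0$, and the coefficient of $x^j$ in $Y_M(a,x)$ has degree $j$. We call $M_0$ its {\em top}.

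\begin{thm}\label{thmZ}
For every framing $w$, the map $o$ induces an isomorphism from the Zhu algebra of $\V_w(\Sigma)$ to the moduli algebra $\Lc(\Sigma)$. Every topologically free $\Lc(\Sigma)$-module is the top of a graded $\phi$-coordinated $\V_w(\Sigma)$-module $M$, with the constant term of $Y_M(a,x)$ acting on it as $o(a)$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lemA} below. For the second, let $E$ be the given module and let $M_n$ be as in Lemma \ref{lemB}. Take the quotient of $\bigoplus_nM_n\ot_{\Lc(\Sigma)}E$ by its torsion, and complete it. The axioms are congruences modulo $h^N$, so they are inherited. The top is $\Lc(\Sigma)\ot_{\Lc(\Sigma)}E=E$.
\end{proof}

\begin{kor}\label{kortorus}
Let $G=SL_2$ and let $\Sigma$ be the one-holed torus with the flat framing $w$. Then $\W=\W_w(\Sigma)$ is freely generated by three Wilson loops, i.e., $\W/h\W$ is the ring of differential polynomials in their reductions. The braid group on three strands acts on $\W$, and the Zhu algebra of $\W$ is the $h$-adically completed Kauffman bracket skein algebra of $\Sigma$.
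\end{kor}

\begin{proof}
The mapping class group is the braid group, and it is generated by twists along straight closed curves. These twists are shears, so they preserve $w$. Let $A,B$ be the monodromies along the standard generators of $\pi$. The traces $f_1,f_2,f_3$ of $A$, $B$, $AB$ are Wilson loops of straight curves, so they lift to $\W$.

We claim that every $JG$-invariant function $f$ on $(JG)^2$ is a differential polynomial in the $f_i$. The map $(f_1,f_2,f_3)\colon G^2\to\CC^3$ is a principal $PSL_2$-bundle outside the zero set of the irreducible cubic $C=f_1^2+f_2^2+f_3^2-f_1f_2f_3-4$. Hence $C^mf$ is the pullback of a differential polynomial $f'$ for some $m\geqslant0$; take $m$ minimal. The matrices
$$A=\begin{pmatrix}f_1&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}0&s^{-1}\\-s&f_2\end{pmatrix},\qquad f_3=s+s^{-1},$$
show that every arc in $\CC^3$ with $f_3(0)\neq\pm2$ lifts to $G^2$. In particular, the $f_i$ are differentially independent. If $m>0$, then $f'$ vanishes on a dense subset of the arcs centered on $C=0$. So $C$ divides $f'$, contrary to the choice of $m$. This proves the claim and determines $\W/h\W$.

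The map $o$ sends $\W$ to the gauge invariants of $\Lc(\Sigma)$. Modulo $h$ it is onto $\Oc(G^2)^G=\CC[f_1,f_2,f_3]$, with the kernel generated by the image of $D$. So the proof of Lemma \ref{lemA} identifies the Zhu algebra of $\W$ with the gauge invariants of $\Lc(\Sigma)$. These form the completed skein algebra by the theorem of Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK}.
\end{proof}

\subsubsection{Two lemmas}
For $v\in\V=H^{\ot\ell}$ let $v[n]$ be the restriction of $v$ to the component of total degree $n$ in $P^{\ot\ell}$, and let $M_n=\{v[n]:v\in\V\}$. This is a torsion-free quotient of $\V$ by a closed submodule, so it is topologically free. We have $v[0]=o(v)$ and $M_0=\Lc(\Sigma)$. Put $x_j=e^{z_j}$. Then, modulo $h^N$,
\begin{equation}\label{rat}
X(v_1,z_1;\ldots;v_k,z_k)[n]\in M_n[x_1,\ldots,x_k]\Big[\frac{x_i}{x_i-x_j}:i<j\Big],
\end{equation}
and this function is homogeneous of degree $n$. Indeed, the scalar weights are polynomials in the $x_i/(x_i-x_j)$ by Proposition \ref{prorat}. Since $P$ is nonnegatively graded, the outputs restrict to a homogeneous polynomial of degree $n$ in the $x_j$. Its coefficients lie in $M_n$, because they are finite linear combinations of its Taylor coefficients in the $z_j$.

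\begin{lem}\label{lemA}
We have $o(a*b)=o(a)o(b)$ and $\ker o=O(\V)$.
\end{lem}

\begin{proof}
By \eqref{rat}, $o(Y(a,z)b)=F(e^z)$, where $F(x)$ is, modulo $h^N$, a polynomial in $(x-1)^{-1}$. The weights in $F(x)$ come from $R(x^{-1})$, so $F(\infty)=o(a)o(b)$ by the definition of the product. Hence
$$o(a*b)=\Res_{x=1}\frac{F(x)}{x-1}=F(\infty),\qquad o(a\circ b)=\Res_{x=1}\frac{F(x)}{(x-1)^2}=0.$$
Modulo $h$ we have $a\circ b=(Da)b$, and these elements span the kernel of $\Oc((JG)^\ell)\to\Oc(G^\ell)$. So every $v\in\ker o$ has the form $v'+hv''$ with $v'\in O(\V)$. As $\Lc(\Sigma)$ is torsion-free, $v''\in\ker o$. Iterating, we get $v\in O(\V)$.
\end{proof}

\begin{lem}\label{lemB}
The completed direct sum $M$ of the $M_n$ is a graded $\phi$-coordinated $\V$-module, with a commuting degree preserving right action of $\Lc(\Sigma)$. Its top is the regular bimodule $\Lc(\Sigma)$.
\end{lem}

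\begin{proof}
Expand $X(a,z_1;b,z_2)[n]$ in powers of $x_2/x_1$. Each component of a label of $b$ is paired with a homogeneous element of $P$, which comes either from the first tensor factor of $R(x_2/x_1)$ or from a cut. This element is accompanied by the power of $x_2$ equal to its degree. Hence the coefficient of $x_2^m$ depends on $b$ only through $b[m]$. We can therefore define $a_{nm}\colon M_m\to M_n$ and $Y_M$ by
$$X(a,z_1;b,z_2)[n]=\sum_{m\geqslant0}x_1^{n-m}x_2^m\,a_{nm}b[m],\qquad Y_M(a,x)\big|_{M_m}=\sum_{n\geqslant0}x^{n-m}a_{nm}.$$
Clearly $Y_M(\vac,x)=1$, and $a_{00}$ is the left multiplication by $o(a)$.

Consider $F=X(a,z_1;b,z_2;c,z_3)[n]$ modulo $h^N$. By \eqref{ope}, its expansion in $z_2,z_3$ is $X(a,z_1;X(b,z_2;c,z_3),0)[n]$. For functions of the form \eqref{rat}, this expansion commutes with the expansion at $x_1=\infty$. So the coefficient of $x_1^{n-k}$ in $F$ is $a_{nk}X(b,z_2;c,z_3)[k]$. Expanding further in $x_3/x_2$, we get
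\begin{equation}\label{three}
F=\sum_{m\geqslant0}x_3^m\,\big(Y_M(a,x_1)Y_M(b,x_2)\,c[m]\big)_n,
\end{equation}
where the subscript denotes the component in $M_n$.

By \eqref{pole}, there is $p$, independent of $c$ and $n$, such that $(x_1-x_2)^p$ clears the denominators $x_1-x_2$ in $F$. By \eqref{rat}, the coefficient of $x_3^m$ in $(x_1-x_2)^pF$ lies in $(x_1x_2)^{-m}M_n[x_1,x_2]$. Thus $(x_1-x_2)^pY_M(a,x_1)Y_M(b,x_2)$ maps $M$ to $M((x_1,x_2))$. Again by \eqref{ope}, the substitution $x_1=x_2e^z$ turns $F$ into $X(Y(a,z)b,z_2;c,z_3)[n]$. Comparing the coefficients of $x_3^m$ proves \eqref{phi}.

Finally, for $\lambda\in M_0$ set $b[m]\cdot\lambda=b_{m0}\lambda$. The right-hand side involves only $R_0\in P_0\ot P_0$, so it depends on $b$ only through $b[m]$. By \eqref{ope}, the expansion of $F$ in $z_1,z_2$ is $X(X(a,z_1;b,z_2),0;c,z_3)[n]$. Hence the value of $F$ at $x_3=0$ is $X(a,z_1;b,z_2)[n]\cdot c[0]$. Comparison with \eqref{three} gives
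$$a_{nm}(b[m]\cdot\lambda)=(a_{nm}b[m])\cdot\lambda.$$
So the operators $\cdot\,\lambda$ commute with $Y_M$. On $M_0$ they are the right multiplications. Since $b[m]=b_{m0}1$, they form a right action on every $M_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} A. Yu. Alekseev, H. Grosse, V. Schomerus, {\em Combinatorial quantization of the Hamiltonian Chern--Simons theory I, II}, Comm. Math. Phys. \textbf{172} (1995), 317--358; \textbf{174} (1996), 561--604.

\bibitem{AKM} T. Arakawa, T. Kuwabara, F. Malikov, {\em Localization of affine W-algebras}, Comm. Math. Phys. \textbf{335} (2015), 143--182.

\bibitem{Bax} R. J. Baxter, {\em Solvable eight-vertex model on an arbitrary planar lattice}, Philos. Trans. Roy. Soc. London Ser. A \textbf{289} (1978), 315--346.

\bibitem{BBJ} D. Ben-Zvi, A. Brochier, D. Jordan, {\em Integrating quantum groups over surfaces}, J. Topol. \textbf{11} (2018), 874--917; arXiv:1501.04652.

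\bibitem{BBF} M. Bershtein, J.-E. Bourgine, E. Fursman, {\em Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and inverse quantum Hamiltonian reduction}, arXiv:2606.30032.

\bibitem{BR} E. Buffenoir, Ph. Roche, {\em Two dimensional lattice gauge theory based on a quantum group}, Comm. Math. Phys. \textbf{170} (1995), 669--698.

\bibitem{BFK} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, {\em Topological interpretations of lattice gauge field theory}, Comm. Math. Phys. \textbf{198} (1998), 47--81.

\bibitem{BJK} M. Butorac, N. Jing, S. Ko\v{z}i\'{c}, {\em $h$-Adic quantum vertex algebras associated with rational $R$-matrix in types $B$, $C$ and $D$}, Lett. Math. Phys. \textbf{109} (2019), 2439--2471.

\bibitem{BN} D. Butson, S. Nair, {\em On the deformation theory of chiral quantizations}, arXiv:2606.27341.

\bibitem{CS} A. Calderon, N. Salter, {\em Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023).

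\bibitem{CP} V. Chari, A. Pressley, {\em A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem{CP2} V. Chari, A. Pressley, {\em Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{CSYZ} I. Coman, M. Shim, M. Yamazaki, Y. Zhou, {\em Chiralization of quiver varieties}, arXiv:2606.23807.

\bibitem{Co1} K. Costello, {\em Supersymmetric gauge theory and the Yangian}, arXiv:1303.2632.

\bibitem{Co2} K. Costello, {\em Integrable lattice models from four-dimensional field theories}, arXiv:1308.0370.

\bibitem{CWY} K. Costello, E. Witten, M. Yamazaki, {\em Gauge theory and integrability, I}, ICCM Not. \textbf{6} (2018), 46--119.

\bibitem{Dr} V. G. Drinfeld, {\em Quantum groups}, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{EK} P. Etingof, D. Kazhdan, {\em Quantization of Lie bialgebras, V}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

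\bibitem{FJ} I. B. Frenkel, N. Jing, {\em Vertex representations of quantum affine algebras}, Proc. Natl. Acad. Sci. USA \textbf{85} (1988), 9373--9377.

\bibitem{FR} I. B. Frenkel, N. Yu. Reshetikhin, {\em Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{Go} W. M. Goldman, {\em Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{HSS} B. Ha\"ioun, W. Stewart, F. Sytilidis, {\em String nets for twisted pivotal categories}, arXiv:2605.28650.

\bibitem{Hu} Y.-Z. Huang, {\em Differential equations, duality and modular invariance}, Commun. Contemp. Math. \textbf{7} (2005), 649--706.

\bibitem{Kong} F. Kong, {\em Quantum affine vertex algebras associated to untwisted quantum affinization algebras}, Comm. Math. Phys. \textbf{402} (2023).

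\bibitem{K1} S. Ko\v{z}i\'{c}, {\em On the quantum affine vertex algebra associated with trigonometric $R$-matrix}, Selecta Math. (N.S.) \textbf{27} (2021), 45.

\bibitem{K2} S. Ko\v{z}i\'{c}, {\em $h$-adic quantum vertex algebras in types $B$, $C$, $D$ and their $\phi$-coordinated modules}, J. Phys. A \textbf{54} (2021), 485202.

\bibitem{Ku} G. Kuperberg, {\em Noninvolutory Hopf algebras and $3$-manifold invariants}, Duke Math. J. \textbf{84} (1996), 83--129.

\bibitem{Li1} H.-S. Li, {\em $\hbar$-adic quantum vertex algebras and their modules}, Comm. Math. Phys. \textbf{296} (2010), 475--523.

\bibitem{Li2} H.-S. Li, {\em $\phi$-coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. \textbf{308} (2011), 703--741.

\bibitem{Li3} H.-S. Li, {\em $\phi$-coordinated modules for quantum vertex algebras and associative algebras}, J. Algebra \textbf{498} (2018).

\bibitem{MV} C. Meusburger, T. Vo\ss, {\em Mapping class group actions from Hopf monoids and ribbon graphs}, arXiv:2002.04089.

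\bibitem{RS} N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky, {\em Central extensions of quantum current groups}, Lett. Math. Phys. \textbf{19} (1990), 133--142.

\bibitem{Se} P. Seidel, {\em Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\end{thebibliography}
\end{document}
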